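\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{down}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}

\title[Multiple-pole solitons and supporting lines]{Far-field asymptotics for multiple-pole solitons from a supporting line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bilman, Buckingham, and Wang found the large-order behavior of multiple-pole solitons of the focusing nonlinear Schr\"odinger equation in the far-field scaling. They carried out a separate steepest-descent analysis in each of three regions of the space-time plane. We give a shorter proof of their formulas, with the same error terms, that treats the three regions together. The main observation is that the $g$-function is determined by a line supporting the graph of an explicit rational function. Its existence then follows from convexity and the intermediate value theorem, and its sign chart from Euler's formula and the maximum principle.
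\end{abstract}

\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger equation
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad x,t\in\R,
\end{equation}
has reflectionless solutions whose spectral data are one pole of high order at a point $\xi=\alpha+i\beta$ of the upper half-plane $\C^+$, and its mirror image at $\xi^*$. We consider the family $\psi^{[2n]}(x,t)$ of such \emph{multiple-pole solitons} constructed in \cite{BB} and recalled in \S\ref{sub-rhp}. The pole has order $2n$. The only other parameter is a vector $\mathbf c=(c_1,c_2)$ with $c_1c_2\ne0$. Its length plays no role, so we take $|\mathbf c|=1$. Multiple-pole solitons have been studied in three limits.

\lead{The long-time limit.} When the order is fixed and $t\to\pm\infty$, the solution breaks up into simple solitons \cite{Olmedilla,Schiebold}.

\lead{The near-field limit.} When $n\to\infty$ with $nx$ and $n^2t$ fixed, the central peak is described by a solution of an equation in the Painlev\'e-III hierarchy \cite{BB}.

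\lead{The far-field limit.} When $n\to\infty$ with $\chi:=x/n$ and $\tau:=t/n$ fixed, four behaviors occur. Bilman and Buckingham \cite{BB} found a region of exponential decay. Bilman, Buckingham, and Wang \cite{BBW} obtained the leading term in the other three: the algebraic-decay, non-oscillatory, and oscillatory regions.

\medskip
The proof in \cite{BBW} applies the Deift-Zhou method \cite{DZ} three times. The band endpoints come from a septic equation in one region, and from a system of algebraic and transcendental equations in another. The sign charts are obtained by continuation from the region boundaries. The closest later work is that of Bilman and Miller \cite{BM}, who treat the algebraic-decay and non-oscillatory regions for continuous orders when $c_2=\pm c_1$. Ling and Zhang \cite{LZ} extend the approach of \cite{BBW} to two pairs of poles.

Here we reprove all four far-field theorems of \cite{BBW}. We also use steepest descent with a $g$-function \cite{DVZ}, and we reach the same outer model problems. Three changes shorten the argument.

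\lead{One line determines the $g$-function.} The candidates correspond to the supporting lines of a rational function $W$. If $W$ is not convex, we take a line that touches it twice. If $W$ is convex, we slide a tangent line until one real integral vanishes. No endpoint equations are solved.

\lead{One count determines the sign chart.} For $\tau>0$ the zero level set is, in all three regions, a trivalent graph with four vertices. Euler's formula and the maximum principle identify this graph at each fixed $(\chi,\tau)$, without continuation.

\lead{One deformation serves all three regions.} We label each face of the graph by a constant vector. The labels dictate the lenses and all the local parametrices. The result is a single formula, Proposition~\ref{prop-master}, which we then evaluate in each region.

\medskip
Several ideas are borrowed. The vanishing integral is a Boutroux condition; general existence theories for such conditions are in \cite{Bertola,EO}, but we do not use them. Labeling sectors by subdominant solutions is familiar from the work of Sibuya \cite{Sibuya} and of Gaiotto, Moore, and Neitzke \cite{GMN}. Pole conditions equivalent to \eqref{Psi} appear in \cite{LZ}. The outer parametrix is that of \cite{BBW}, and in genus one it is a standard Baker-Akhiezer construction \cite{BBEIM}. We verify it below. The results we quote are the definition of $\psi^{[2n]}$, the small-norm estimate, and classical properties of Airy, parabolic cylinder, and theta functions.

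\subsection{The far-field regions}\label{sub-regions}
The phase function is
\begin{equation}
\varphi(\lambda)=i\theta(\lambda):=i(\chi\lambda+\tau\lambda^2)+\log\frac{\lambda-\xi^*}{\lambda-\xi}.
\end{equation}
The logarithm vanishes at infinity. It is cut on an arc $\Sigma_{\rm c}$ from $\xi^*$ to $\xi$ that is symmetric about $\R$ and misses the bands and corners introduced below. Neither $\Re\varphi$ nor $e^{n\varphi}$ depends on this arc. Note that $\Re\varphi$ vanishes on $\R$ and is superharmonic in $\C^+$.

The substitution $\lambda\mapsto\alpha+\beta\lambda$ turns $\varphi$, up to an imaginary constant, into the phase for $\xi=i$ at the point $(\beta(\chi+2\alpha\tau),\beta^2\tau)$. It therefore suffices to define the regions for $\xi=i$. As in \cite{BBW}, we take $\tau\ge0$. Set
\begin{equation}
q(\lambda):=(\chi+2\tau\lambda)(1+\lambda^2)-2,\qquad W(\lambda):=\frac{q(\lambda)^2}{1+\lambda^2},
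\end{equation}
so that $\theta'=q/(1+\lambda^2)$. If $q$ has a zero $\lambda^+\in\C^+$, put $m(\chi,\tau):=\Re\varphi(\lambda^+)$. Otherwise put $m(\chi,\tau):=0$.

\lead{The exponential-decay region} is the set where $m(\chi,\tau)<0$.

\lead{The algebraic-decay region} is the set where $q$ is nonconstant and has only real simple zeros. We write them as $\lambda^{(0)}<\lambda^{(1)}<\lambda^{(2)}$, with $\lambda^{(0)}$ absent if $\tau=0$.

\lead{The non-oscillatory region} is the set where $\tau>0$, both $m(\pm\chi,\tau)>0$, and $W$ is not convex on $\R$.

\lead{The oscillatory region} is the set where $\tau>0$, both $m(\pm\chi,\tau)>0$, and $W''>0$ on $\R$.

\medskip
In \cite{BBW} the regions are described through their boundary curves. Appendix~\ref{app} checks that the two descriptions agree.

\subsection{Results}
The theorems are numbered as in \cite{BBW}. In each of them $\xi$, $\mathbf c$, $\chi$, and $\tau$ are fixed and $n\to\infty$.

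\begin{theorem}[The exponential-decay region]\label{thm-E}
In this region $\psi^{[2n]}(n\chi,n\tau)=\Oh(e^{-\delta n})$ for some $\delta>0$.
\end{theorem}

\begin{theorem}[The algebraic-decay region]\label{thm-A}
Let $p:=\frac1{2\pi}\log(1+|c_2/c_1|^2)$, $\nu:=\arg(c_2/c_1)$, $\theta_j:=\theta(\lambda^{(j)})$, and $\theta_j'':=\theta''(\lambda^{(j)})$. With $\Gamma(\cdot)$ the gamma function, let
\[
\phi^{[n]}:=p\log n+2p\log(\lambda^{(2)}-\lambda^{(1)})+\frac\pi4+p\log2-\arg\Gamma(ip).
\]
Then, in this region,
\[
\psi^{[2n]}(n\chi,n\tau)=\frac{\sqrt{2p}\,e^{-i\nu}}{n^{1/2}}\left(\frac{(-\theta_1'')^{-ip}}{\sqrt{-\theta_1''}}\,e^{-2in\theta_1-i\phi^{[n]}}+\frac{(\theta_2'')^{ip}}{\sqrt{\theta_2''}}\,e^{-2in\theta_2+i\phi^{[n]}}\right)+\Oh(n^{-1}).
\]
\end{theorem}

The other two results use the points $a,b\in\C^+$, the oriented contours $\Sigma$ (the bands) and $\Gamma$, and the imaginary constants $\Omega,d$ of Proposition~\ref{prop-g}. In the algebraic-decay, non-oscillatory, and oscillatory regions, respectively, let
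\[
R(\lambda)^2=1,\qquad (\lambda-a)(\lambda-a^*),\qquad(\lambda-a)(\lambda-a^*)(\lambda-b)(\lambda-b^*).
\]
Here $R$ is cut on $\Sigma$ and is positive for large positive $\lambda$. A subscript $+$ or $-$ denotes the boundary value from the left or right. Define a piecewise constant function $\ell$ on $\Sigma\cup\Gamma$ by $\ell(\lambda^*)=-\ell(\lambda)^*$ and
\begin{equation}\label{ell}
\ell:=\log c_2-n\Omega\ \text{ on }\Sigma_\up,\qquad \ell:=-\log c_1\ \text{ on }\Gamma_\up,\qquad \ell:=-nd\ \text{ on }\Gamma_\md.
\end{equation}
Then define $F$, $F_1$, and $F_0$ by
\begin{equation}\label{F}
F(\lambda):=\frac{R(\lambda)}{2\pi i}\int_{\Sigma\cup\Gamma}\frac{\ell(s)\,ds}{R_+(s)(s-\lambda)}=F_1\lambda+F_0+\Oh(\lambda^{-1}),\qquad\lambda\to\infty.
\end{equation}

\begin{theorem}[The non-oscillatory region]\label{thm-N}
Let $\ell_0$ be the function \eqref{ell} with $n=0$, and set
\[
f(\infty):=-\frac1{2\pi i}\int_{\Sigma\cup\Gamma}\frac{\ell_0(s)\,ds}{R_+(s)},\qquad
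K:=\chi\Re a+\tau\Big((\Re a)^2-\tfrac12(\Im a)^2\Big)+i\int_{\Sigma_{\rm c}}\frac{ds}{R(s)}.
\]
Then, in this region,
\[
\psi^{[2n]}(n\chi,n\tau)=-i\,\Im(a)\,e^{-2f(\infty)}e^{-2inK}+\Oh(n^{-1/2}).
\]
\end{theorem}

In the oscillatory region, choose a canonical homology basis $\mathfrak a,\mathfrak b$ on the genus-one Riemann surface of $R$. Let $\omega$ be the multiple of $d\lambda/R$ with $\mathfrak a$-period $2\pi i$. Let $\Delta$ be $(\lambda^2-\Re(a+b)\lambda)\,d\lambda/R$ plus the multiple of $\omega$ that makes its $\mathfrak a$-period zero. Put
\[
A(\lambda):=\int_{a^*}^\lambda\omega,\qquad B:=\oint_{\mathfrak b}\omega,\qquad U:=\oint_{\mathfrak b}\Delta,\qquad J:=\lim_{\lambda\to\infty}\Big(\lambda-\int_{a^*}^\lambda\Delta\Big).
\]
Paths from $a^*$ lie on the first sheet, and the same path is used for $A(\infty)$ and $J$. We have $\Re B<0$, and we write $\Theta(z):=\sum_{k\in\mathbb Z}e^{kz+Bk^2/2}$.

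\begin{theorem}[The oscillatory region]\label{thm-O}
Let $Q$ be the point where the line through $a$ and $b$ meets $\R$, and let $Z:=A(Q)+i\pi+\frac B2$. Then, in this region,
\[
\psi^{[2n]}(n\chi,n\tau)=i\,\Im(b-a)\,e^{-2F_1J-2F_0}\,\frac{\Theta(A(\infty)-Z+F_1U)\,\Theta(A(\infty)+Z)}{\Theta(A(\infty)-Z)\,\Theta(A(\infty)+Z-F_1U)}+\Oh(n^{-1}).
\]
\end{theorem}

Theorem~\ref{thm-E} is proven in \S\ref{sec-E}. The work common to Theorems~\ref{thm-A}--\ref{thm-O} is done in \S\ref{sec-g} and \S\ref{sec-sd}, and their proofs are completed in \S\ref{sec-A}--\S\ref{sec-O}.

\subsection{The far-field Riemann-Hilbert problem}\label{sub-rhp}
Let $\sigma_2,\sigma_3$ be the usual Pauli matrices and let
\[
\I=[\mathbf e_1,\mathbf e_2],\qquad \mathcal S=[\mathbf s_1,\mathbf s_2]:=\begin{bmatrix}c_1&-c_2^*\\c_2&c_1^*\end{bmatrix}.
\]
Since $c_1c_2\neq0$, any two of these four columns are linearly independent. A star on a matrix denotes entrywise conjugation. Let $D_0$ be a disk about the origin that contains $\xi$, and write $\vartheta:=\lambda x+\lambda^2t$.

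\begin{rhp}[The soliton problem \cite{BB}]
Find a $2\times2$ matrix $\mathbf M(\lambda)$ as follows.
\begin{itemize}
\item[]\textbf{Analyticity:} $\mathbf M$ is analytic off $\partial D_0$ and continuous up to $\partial D_0$ from each side.
\item[]\textbf{Jump condition:} On $\partial D_0$, oriented clockwise,
$\mathbf M_+=\mathbf M_-e^{-i\vartheta\sigma_3}\mathcal S\big(\frac{\lambda-\xi}{\lambda-\xi^*}\big)^{n\sigma_3}\mathcal S^{-1}e^{i\vartheta\sigma_3}$.
\item[]\textbf{Normalization:} $\mathbf M=\I+\Oh(\lambda^{-1})$ as $\lambda\to\infty$.
\end{itemize}
\end{rhp}

This problem has a unique solution, and $\psi^{[2n]}(x,t):=2i\lim_{\lambda\to\infty}\lambda[\mathbf M]_{12}$. Take $(x,t)=(n\chi,n\tau)$ and define
\[
\Psi:=\mathbf Me^{-i\vartheta\sigma_3}\ \text{ outside }D_0,\qquad
\Psi:=\mathbf Me^{-i\vartheta\sigma_3}\mathcal S\Big(\frac{\lambda-\xi}{\lambda-\xi^*}\Big)^{n\sigma_3}\mathcal S^{-1}\ \text{ inside }D_0.
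\]
Then $\Psi$ has no jump, so it is analytic in $\C\setminus\{\xi,\xi^*\}$. Its only other properties that we need are immediate from the definition:
\begin{equation}\label{Psi}
\begin{gathered}
\Psi\mathcal Se^{n\varphi\sigma_3}\text{ is analytic at $\xi$ and $\xi^*$},\qquad \Psi e^{n\varphi\sigma_3}=\I+\Oh(\lambda^{-1})\text{ as }\lambda\to\infty,\\
\psi^{[2n]}(n\chi,n\tau)=2i\lim_{\lambda\to\infty}\lambda[\Psi e^{n\varphi\sigma_3}]_{12}.
\end{gathered}
\end{equation}

We use the small-norm estimate in the following standard form \cite{DZ,DKMVZ}. Fix a finite union $\Upsilon$ of smooth compact oriented arcs that meet nontangentially. Suppose $\mathbf E$ is bounded, is analytic off $\Upsilon$, tends to $\I$ at infinity, and satisfies $\mathbf E_+=\mathbf E_-\mathbf V$ on $\Upsilon$. Then, as $\epsilon:=\sup_\Upsilon\|\mathbf V-\I\|\to0$,
\begin{equation}\label{small}
\lim_{\lambda\to\infty}\lambda(\mathbf E-\I)=-\frac1{2\pi i}\int_\Upsilon(\mathbf V-\I)\,ds+\Oh(\epsilon^2).
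\end{equation}
Indeed, $\mathbf E-\I$ is the Cauchy transform of $\mathbf E_-(\mathbf V-\I)$, and the $L^2$ boundedness of the Cauchy operator gives $\|\mathbf E_--\I\|_{L^2}=\Oh(\epsilon)$.

\section{The exponential-decay region}\label{sec-E}

The following lemma is used both here and in \S\ref{sec-g}.

\begin{lemma}\label{lem-saddle}
If $m=m(\chi,\tau)\ne0$, then $\{\lambda\in\overline{\C^+}:\Re\varphi>m\}$ has exactly two components. One is bounded and contains $\xi$, the other is unbounded, and $\lambda^+$ is on the boundary of both.
\end{lemma}

\begin{proof}
Since $q$ is real and has degree at most three, $\lambda^+$ is a simple critical point. Near it the set consists of two opposite sectors. If they were in the same component, there would be a Jordan curve through $\lambda^+$ on which $\Re\varphi\ge m$ and inside which $\Re\varphi<m$ somewhere. This is impossible for a superharmonic function, so there are at least two components.

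The set contains either all of $\R$ or none of it, so a bounded component misses $\R$. By the maximum principle such a component contains $\xi$. Near infinity, $\theta$ equals $z^2$ (or $\pm z$ if $\tau=0$) in a conformal coordinate $z$ that preserves $\C^+$. In this coordinate we see that only one component is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-E}]
Let $D$ be the part of the bounded component where $\Re\varphi>m/2$. Its boundary is smooth and lies in $\C^+$. In $\C^+$ put $\mathbf C:=[\mathbf s_1/c_1,\mathbf e_2]$ on $D$ and $\mathbf C:=\I$ elsewhere. Extend $\mathbf C$ by
\begin{equation}\label{reflect}
\mathbf C(\lambda)=\sigma_2\mathbf C(\lambda^*)^*\sigma_2.
\end{equation}
In $D$ the matrix $\mathcal S^{-1}\mathbf C$ is upper triangular and $e^{-2n\varphi}$ is analytic. So \eqref{Psi} shows that $\mathbf E:=\Psi\mathbf Ce^{n\varphi\sigma_3}$ is analytic at $\xi$, and likewise at $\xi^*$. Its jump on $\partial D$ differs from $\I$ by the single entry $\pm(c_2/c_1)e^{2n\varphi}=\Oh(e^{nm})$, and the jump on the reflected curve is equally small. Now \eqref{small} gives the theorem with $\delta=-m$.
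\end{proof}

\section{The $g$-function}\label{sec-g}

From now on $(\chi,\tau)$ lies in one of the other three regions.

\begin{proposition}\label{prop-g}
There is a function $g$, equal to zero in the algebraic-decay region, such that $g$ and $h:=\varphi-g$ have the following properties.

\smallskip\noindent{\rm(i)} The zero set of $\Re h$ divides $\C^+$ into a bounded face $D\ni\xi$ and left and right unbounded faces $D_L$ and $D_R$. We have $\Re h>0$ in $D\cup D_L$ and $\Re h<0$ in $D_R$. Let $\Sigma_\up$ be the edge between $D$ and $D_L$, and $\Gamma_\up$ the edge between $D$ and $D_R$, both oriented clockwise about $D$. The edges in $\C^+$ are:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c}
region & zeros of $h'$ in $\overline{\C^+}$ & $\Sigma_\up$ & $\Gamma_\up$ & other edges\\ \hline
algebraic-decay & $\lambda^{(0)}<\lambda^{(1)}<\lambda^{(2)}$ & none & $\lambda^{(1)}$ to $\lambda^{(2)}$ & $\lambda^{(0)}$ to $\infty$\\
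non-oscillatory & $\lambda^{(1)}<\lambda^{(2)}$, $a$ & $\lambda^{(1)}$ to $a$ & $a$ to $\lambda^{(2)}$ & $a$ to $\infty$\\
oscillatory & $\lambda_0$, $a$, $b$ & $b$ to $a$ & $a$ to $b$ & $\lambda_0$ to $b$, $a$ to $\infty$
\end{tabular}
\end{center}
The zeros $\lambda^{(j)}$ and $\lambda_0$ are real and simple. The zeros $a$ and $b$ are nonreal and of square-root type, and $\Im a\ne\Im b$. If $\tau=0$, then $\lambda^{(0)}$, its edge, and $D_L$ are absent.

\smallskip\noindent{\rm(ii)} Let $\Sigma_\dn$ and $\Gamma_\dn$ be the reflections of $\Sigma_\up$ and $\Gamma_\up$ in $\R$, with orientation reversed. In the oscillatory region let $\Gamma_\md$ run from $b^*$ through $\lambda_0$ to $b$ along an edge and its reflection; otherwise let it be empty. Put $\Sigma:=\Sigma_\up\cup\Sigma_\dn$ and $\Gamma:=\Gamma_\up\cup\Gamma_\dn\cup\Gamma_\md$. Then $g$ is bounded and analytic off $\Sigma\cup\Gamma_\md$, $g=\Oh(\lambda^{-1})$ at infinity, and $g(\lambda^*)^*=-g(\lambda)$. There are imaginary constants $\Omega$ and $d$ with
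\[
g_++g_-=2\varphi+\Omega\ \text{ on }\Sigma,\qquad g_+-g_-=d\ \text{ on }\Gamma_\md.
\]
\end{proposition}

This statement is invariant under the substitution in \S\ref{sub-regions}, so we take $\xi=i$ for the rest of the section. We assume $\tau>0$ except where we say otherwise.

\subsection{Supporting lines}
A real affine function $L$ \emph{supports} $W$ if $L\le W$ on $\R$, with equality at some point $\lambda_0$. For such an $L$, define
\begin{equation}
\Pi:=q^2-(1+\lambda^2)L=(1+\lambda^2)(W-L),\qquad \eta:=\frac{i\sqrt\Pi}{1+\lambda^2}\,d\lambda.
\end{equation}
We will take $dh=\eta$ for a suitable line. Since $\Pi(i)=q(i)^2=4$, the residues of $\eta$ over $i$ are $\pm1$. On the branch where $\sqrt\Pi\sim q$ at infinity, $\eta=(\varphi'+\Oh(\lambda^{-2}))\,d\lambda$. Since $\Pi\ge0$ on $\R$, the form $\eta$ is imaginary there, and
\[
\Pi=4\tau^2(\lambda-\lambda_0)^2(\lambda-a)(\lambda-a^*)(\lambda-b)(\lambda-b^*),\qquad \Im a,\Im b\ge0.
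\]
Changing the sign of $\chi$ has a simple effect:
\begin{equation}\label{mirror}
q(-\lambda;-\chi)=-(q(\lambda;\chi)+4),\qquad (q+4)^2=q^2+8(\chi+2\tau\lambda)(1+\lambda^2).
\end{equation}
Thus $\lambda\mapsto-\lambda$ carries the polynomials $\Pi$ for $\chi$ to those for $-\chi$. Also, when both $m(\pm\chi,\tau)>0$, each of the cubics $q$ and $q+4$ has a pair of nonreal zeros.

\begin{lemma}\label{lem-alg}
If $\Im a=\Im b$, then $|q(\lambda_0)+2|\ge2$. If $a=b$, or if $a$ and $b$ are both real, then $\Pi$ is $q^2$ or $(q+4)^2$.
\end{lemma}

\begin{proof}
If $\Im a=\Im b$, then $2\tau(\lambda-\lambda_0)(\lambda-a)(\lambda-b^*)=q_1+ik(\lambda-\lambda_0)$ for a real cubic $q_1$ and the real constant $k=2\tau\Im(ab^*)$. So $\Pi=q_1^2+k^2(\lambda-\lambda_0)^2$, and $q^2-q_1^2$ has degree at most three. As $q+q_1$ has degree three, $q-q_1$ is constant, which means $q_1=q-q(\lambda_0)$. Setting $\lambda=i$ gives
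\[
4=(q(\lambda_0)+2)^2+k^2(i-\lambda_0)^2.
\]
The last term is therefore real, and hence equals $0$ or $-k^2$. This proves the first claim. In the situation of the second claim $k=0$, so $q(\lambda_0)\in\{0,-4\}$ and $\Pi=q_1^2$.
\end{proof}

Let $X$ be the double cover of $\overline{\C^+}\cup\{\infty\}$ defined by $\sqrt\Pi$. It is an annulus, a disk, or two disks, according as $\Pi$ has two, one, or no simple zeros in $\C^+$. Every cycle on $X$ is homologous, away from the poles of $\eta$, to a combination of loops around the poles over $i$ and boundary circles indented at infinity. The periods of $\eta$ over these cycles are imaginary. Hence
\[
u:=\Re\int\eta,
\]
with base point at a large positive $\lambda$ where $\sqrt\Pi>0$, is single-valued and is constant on each boundary circle. When $X$ is connected, the values of $u$ on the two sheets have a constant sum, equal to twice the value of $u$ at any branch point.

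\begin{lemma}\label{lem-line}
In each region there is a supporting line for which the zeros of $\Pi$ in $\overline{\C^+}$ are as in the table, the real ones double and the others simple, and for which $|u|$ is a single-valued function of $\lambda$. In the oscillatory region this line is unique and $\Im a\neq\Im b$.
\end{lemma}

\begin{proof}
In the algebraic-decay region take $L=0$ and $u=\Re\varphi$.

In the non-oscillatory region $W$ is not convex and grows like $\lambda^4$. So some supporting line touches it at two points $\lambda^{(1)}<\lambda^{(2)}$. Take any such line, with $\lambda_0=\lambda^{(2)}$ and $b=\lambda^{(1)}$. By Lemma~\ref{lem-alg}, $a$ is not real, since neither $q$ nor $q+4$ has only real zeros. Then $X$ is a disk and $u$ vanishes on its whole boundary. The constant sum is thus zero.

In the oscillatory region every tangent line supports $W$, and $a,b\in\C^+$ for each point of tangency $\lambda_0$. Put $\mathcal I(\lambda_0):=u(a)=u(b)$. The unordered pair $\{a,b\}$ varies continuously and avoids $i$, so $\mathcal I$ is continuous. We need a zero of $\mathcal I$.

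Let $\lambda'<\lambda''$ be the real zeros of $q+4$ and of $q$, respectively. At $\lambda_0=\lambda''$ we have $\Pi=q^2$ and $\eta=d\varphi$. At $\lambda_0=\lambda'$, \eqref{mirror} gives $\Pi=(q+4)^2$ and $\eta=d[\varphi(-\lambda;-\chi)]$. Therefore
\[
\mathcal I(\lambda')=-m(-\chi,\tau)<0<m(\chi,\tau)=\mathcal I(\lambda''),
\]
and $\mathcal I$ vanishes at some $\lambda_0\in(\lambda',\lambda'')$. There $-4<q(\lambda_0)<0$, so $\Im a\ne\Im b$ by Lemma~\ref{lem-alg}.

For uniqueness, Lemma~\ref{lem-alg} shows that $a\neq b$ unless $\lambda_0\in\{\lambda',\lambda''\}$. Since $\partial L/\partial\lambda_0=W''(\lambda_0)(\lambda-\lambda_0)$, differentiation gives $\mathcal I'(\lambda_0)=W''(\lambda_0)v(a)/(4\tau)$, where $v:=\Im\int d\lambda/R$. The function $v$ is harmonic on the annulus $X$. It is zero on the boundary circle through the base point, positive just inside that circle, and equal to $2v(a)$ on the other circle. By the maximum principle $v(a)>0$, so $\mathcal I$ is strictly increasing.
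\end{proof}

\subsection{The sign chart}
\begin{proof}[Proof of Proposition~\ref{prop-g}]
Take the line from Lemma~\ref{lem-line}. The function $|u|$ vanishes on $\R$, tends to $+\infty$ at $i$, and is harmonic where it is finite and nonzero. Regard its zero set as a graph in the closed disk $\overline{\C^+}\cup\{\infty\}$. The vertices are $\infty$ and the three zeros in the table. Each is trivalent, counting arcs of $\R$, so there are six edges. If the graph has $N$ components, counting any closed curves without vertices, Euler's formula gives $N+2$ faces in $\C^+$.

By the maximum principle, every bounded face contains $i$. There are at most two unbounded faces, because only two sectors meet at $\infty$. Hence $N=1$, and there are exactly three faces: a bounded face $D\ni i$ and two distinct unbounded faces $D_L$ and $D_R$. If $\tau=0$, the same count with $u=\Re\varphi$, the two vertices $\lambda^{(1)},\lambda^{(2)}$, and three edges gives just $D$ and $D_R$.

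In the algebraic-decay region all vertices lie on the boundary, so $D$ sits on an interval between consecutive zeros of $q$. We have $\Re\varphi>0$ in $D$, while just above $\R$ the sign of $\Re\varphi$ is that of $-q$. The interval is therefore $(\lambda^{(1)},\lambda^{(2)})$. This settles that region.

In the other two regions we claim that no edge is a loop. A loop would enclose $D$. The third edge at its vertex, which we call the stem, would have the same face on both sides, namely the face surrounding the loop. Suppose first that this face is $D_R$. In the non-oscillatory region the stem joins $a$ to $\R$. In the oscillatory region it joins $a$ to $b$, since otherwise there would be a second loop and a second bounded face.

In either case $u$ has a single-valued branch $w$ off the stem, which changes sign across every other edge. Choose $w>0$ in $D$. Then $w<0$ in $D_R$ and $w>0$ in $D_L$. Near the stem $w=-|u|$, so $w$ is superharmonic there. The difference $w-\Re\varphi$ is bounded near $i$ and vanishes on $\R\cup\{\infty\}$. It is thus superharmonic in $\C^+$, and so $w\ge\Re\varphi$. But $m(\chi,\tau)>0$, so by Lemma~\ref{lem-saddle} the point $i$ lies in an unbounded connected set on which $\Re\varphi>0$. This contradicts the boundedness of $D$. If the surrounding face is $D_L$, apply the same argument after the reflection $\lambda\mapsto-\lambda^*$, using \eqref{mirror} and $m(-\chi,\tau)>0$. The claim follows.

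With no loops, only one connected graph is possible in each region. In the non-oscillatory region the three edges at $a$ go to the three boundary vertices. In the oscillatory region the edges from $\lambda_0$ and $\infty$ end at different interior vertices, which we name $b$ and $a$, and the remaining two edges join $a$ to $b$. This is the table.

Now let $h'\,d\lambda$ be the branch of $\eta$ on $\C\setminus\Sigma$ with $h'=\varphi'+\Oh(\lambda^{-2})$ at infinity. The corresponding branch of $u$ changes sign across each edge in $\C^+$ other than $\Sigma_\up$. It is positive in $D_L$, hence negative in $D_R$, hence positive in $D$. So $h'$ has residue $-1$ at $i$, as $\varphi'$ does. By symmetry their residues at $-i$ also agree. Therefore
\[
g(\lambda):=\int_\infty^\lambda(\varphi'-h')\,ds
\]
is bounded and analytic off the connected set $\Sigma\cup\Gamma_\md$. It has the required decay and symmetry, and $\Re(\varphi-g)=u$. Finally, $h_+'+h_-'=0$ on $\Sigma$ and $h'_+=h'_-$ on $\Gamma_\md$. So $\Omega=-(h_++h_-)$ and $d=h_--h_+$ are constant on the respective arcs. They are imaginary because $u=0$ there, and by symmetry $\Omega$ is the same on both halves of $\Sigma$.
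\end{proof}

\section{The steepest-descent analysis}\label{sec-sd}

We return to general $\xi$. Reflect the graph of Proposition~\ref{prop-g} in $\R$ and label its faces:
\[
\mathbf s_1\text{ for }D,\qquad \mathbf s_2\text{ for }D^*,\qquad \mathbf e_1\text{ for }D_L\text{ and }D_R^*,\qquad \mathbf e_2\text{ for }D_R\text{ and }D_L^*.
\]
The subscript is $1$ exactly where $\Re h>0$. We call the endpoints of $\Sigma_\up$ and $\Gamma_\up$, and their conjugates, the \emph{corners}.

Near a corner $\lambda_c$, the zero of $h'$ provides a conformal coordinate $\zeta$ such that, in each face,
\begin{equation}\label{zeta}
nh=nh(\lambda_c)\pm\Xi(\zeta),\qquad
\begin{cases}\Xi=\frac23\zeta^{3/2},\quad \zeta=n^{2/3}z(\lambda),&\lambda_c\notin\R,\\[2pt] \Xi=\frac i2\zeta^2,\quad\ \ \zeta=n^{1/2}z(\lambda),&\lambda_c\in\R.\end{cases}
\end{equation}
Here $z$ does not depend on $n$, and it is real on $\R$ in the second case. The constant $h(\lambda_c)$ is the limit from within the face and is imaginary. In the $\zeta$-plane the faces become three or four equal sectors. Fix a small disk $|z|<\rho$ about each corner.

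Open a lens on each side of $\Sigma_\up$ and $\Gamma_\up$. Each lens lies in one face and omits $\xi$. Inside the disks its boundary follows the bisectors of the sectors, so the two lenses in $D$ touch there. In $\C^+$ define $\mathbf C:=\mathcal S$ on $D$ and $\mathbf C:=\I$ elsewhere, except in the lenses, where $\mathbf C$ is given by
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&\text{lens inside }D&\text{lens outside }D\\ \hline
\Sigma_\up&[\mathbf s_1,\,-\mathbf e_1/c_2]&[\mathbf e_1,\,\mathbf s_1/c_2]\\
\Gamma_\up&[\mathbf s_1,\,\mathbf e_2/c_1]&[\mathbf s_1/c_1,\,\mathbf e_2]
\end{array}
\]
Extend $\mathbf C$ by \eqref{reflect}, which fixes both $\I$ and $\mathcal S$. Then $\det\mathbf C=1$, and $\mathbf C$ obeys two rules.
\begin{itemize}
\item[(C1)] In each face, the label of that face is the first column of $\mathbf C$ if $\Re h>0$, and the second column if $\Re h<0$.
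\item[(C2)] Along either side of any edge, the columns of $\mathbf C$ are multiples of the labels of the two faces that meet there.
\end{itemize}

Our only transformation is
\begin{equation}
\mathbf Q:=\Psi\,\mathbf C\,e^{nh\sigma_3}.
\end{equation}
By \eqref{Psi} and Proposition~\ref{prop-g}, $\mathbf Q$ is analytic at $\xi$ and $\xi^*$, tends to $\I$ at infinity, and satisfies $\psi^{[2n]}(n\chi,n\tau)=2i\lim\lambda[\mathbf Q]_{12}$. Its jump matrix is $e^{-nh_-\sigma_3}\mathbf C_-^{-1}\mathbf C_+e^{nh_+\sigma_3}$. There is no jump on $\R$. On the lens boundaries, (C1) makes $\mathbf C_-^{-1}\mathbf C_+$ triangular with unit diagonal, and the jump is $\I+\Oh(e^{-2n|\Re h|})$. The remaining jumps are read off from the table, with $\ell$ as in \eqref{ell}:
\begin{equation}\label{jumps}
\mathbf Q_+=\mathbf Q_-\begin{bmatrix}0&e^{-\ell}\\-e^{\ell}&0\end{bmatrix}\ \text{ on }\Sigma,\qquad \mathbf Q_+=\mathbf Q_-e^{\ell\sigma_3}\ \text{ on }\Gamma.
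\end{equation}

\subsubsection*{Parametrix Construction}
By the Plemelj formula, the function \eqref{F} satisfies $F_++F_-=\ell$ on $\Sigma$ and $F_+-F_-=\ell$ on $\Gamma$. Also $F(\lambda^*)^*=-F(\lambda)$, so $F_1$ is imaginary. At a nonreal corner $F$ is bounded. At a real corner the density jumps between values $\ell$ and $-\ell^*$, whose difference is real, so $F$ has a logarithmic singularity with imaginary coefficient. Hence $e^{\pm F}$ is bounded near every corner.

\begin{rhp}[The outer model problem]\label{rhp-T}
Find a $2\times2$ matrix $\mathbf T(\lambda)$ as follows.
\begin{itemize}
\item[]\textbf{Analyticity:} $\mathbf T$ is analytic off $\Sigma$. It is continuous up to $\Sigma$ from each side, except that it may be $\Oh(|\lambda-\lambda_c|^{-1/4})$ at an endpoint $\lambda_c$.
\item[]\textbf{Jump condition:} $\mathbf T_+=\mathbf T_-\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ on $\Sigma$.
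\item[]\textbf{Normalization:} $\mathbf Te^{F_1\lambda\sigma_3}=\I+\Oh(\lambda^{-1})$ as $\lambda\to\infty$.
\end{itemize}
\end{rhp}

Outside the oscillatory region $F_1=0$. For $F_1=0$ the solution is
\begin{equation}\label{T0}
\mathbf T^0:=\frac12\begin{bmatrix}\gamma+\gamma^{-1}&-i(\gamma-\gamma^{-1})\\ i(\gamma-\gamma^{-1})&\gamma+\gamma^{-1}\end{bmatrix},\qquad\gamma(\lambda):=\exp\left(\frac14\int_\Sigma\frac{ds}{s-\lambda}\right),
\end{equation}
because $\gamma_+=i\gamma_-$. If $\Sigma_\up$ runs from $b$ to $a$, then $\int_\Sigma ds=2i\Im(a-b)$, and so
\begin{equation}\label{T012}
2i\lim_{\lambda\to\infty}\lambda[\mathbf T^0]_{12}=i\,\Im(b-a).
\end{equation}
For the oscillatory region we give in \S\ref{sec-O} a solution that depends continuously on $F_1\in i\R$.

The outer parametrix is $\mathbf P:=e^{-F_0\sigma_3}\mathbf Te^{F\sigma_3}$. It has the jumps \eqref{jumps}, tends to $\I$ at infinity, and is $\Oh(|\lambda-\lambda_c|^{-1/4})$ at each corner. By Liouville's theorem $\det\mathbf P=1$, and these properties determine $\mathbf P$. Thus $\mathbf P$ depends on $n$ only through $n\Omega$ and $nd$ modulo $2\pi i$, and it does so continuously. It follows that $\mathbf P^{\pm1}$ is bounded outside the disks, uniformly in $n$.

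For the local parametrices we quote two classical models. Let $\Xi_j$ be the branch of $\pm\Xi$ with positive real part in the $j$th sector of the $\zeta$-plane. Each model provides an entire matrix $\Phi(\zeta)$ with constant nonzero determinant, and constant vectors $\mathbf w_j,\mathbf y_j$, such that
\begin{equation}\label{model}
\Phi(\zeta)\mathbf w_je^{\Xi_j(\zeta)}=\zeta^{-\mu\sigma_3}\big(\mathbf y_j+\Oh(\zeta^{-\varrho})\big),\qquad\zeta\to\infty.
\end{equation}
This holds uniformly on the $j$th sector enlarged up to the bisectors of its two neighbors.

\lead{Three sectors} \cite[\S9.2, \S9.7]{DLMF}. Here $\mu=\frac14$, $\varrho=\frac32$, and $\Phi$ is a Wronskian matrix for Airy's equation. The vectors $\mathbf w_j$ represent the solutions $\mathrm{Ai}(e^{2\pi ij/3}\zeta)$ and are pairwise independent.

\lead{Four sectors} (\cite{Its,DZ}; in this normalization, \cite[Appendix A]{Miller}). For each $\kappa>0$ there is a model built from parabolic cylinder functions, with $\mu=ip$, $p=\frac1{2\pi}\log(1+\kappa^2)$, and $\varrho=1$. The vectors for quadrants $1$ to $4$ are $\mathbf w_j=\mathbf e_2$, $(1,\kappa)^{\mathsf T}$, $(-\kappa,1)^{\mathsf T}$, $\mathbf e_1$. For the principal branch of $\zeta^{ip}$ we have $\mathbf y_1=\mathbf e_2$ and $\mathbf y_4=\mathbf e_1$. The right side of \eqref{model} can be refined to $(\I+\Phi_1\zeta^{-1}+\Oh(\zeta^{-2}))\zeta^{-ip\sigma_3}\mathbf y_j$, where
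\begin{equation}\label{r}
\Phi_1=\frac1{2i}\begin{bmatrix}0&r\\r^*&0\end{bmatrix},\qquad r=\sqrt{2p}\,e^{i(\pi/4+p\log2-\arg\Gamma(ip))}.
\end{equation}

\begin{lemma}\label{lem-local}
In each disk there is a matrix $\mathbf P^\loc$ such that $\mathbf Q(\mathbf P^\loc)^{-1}$ is analytic in the disk and, on its boundary,
\[
\mathbf P^\loc\mathbf P^{-1}=\begin{cases}\I+\Oh(n^{-1}),&\lambda_c\notin\R,\\ \I+\zeta^{-1}\mathbf H\Phi_1\mathbf H^{-1}+\Oh(n^{-1}),&\lambda_c\in\R.\end{cases}
\]
Here $\mathbf H$ is analytic in the disk, and in the second case $\mathbf H^{\pm1}$ is bounded uniformly in $n$.
\end{lemma}

\begin{proof}
First choose a constant invertible matrix $\mathbf G$ that sends the label of each sector to a multiple of its $\mathbf w_j$. For three sectors this is possible because any three distinct lines in $\C^2$ can be mapped to any other three. For four sectors, the labels of mirror-image faces are orthogonal. So there is a unitary $\mathbf G$ that works for quadrants $1$ and $4$. After we multiply it by a diagonal unitary matrix, it works for quadrant $2$ with some $\kappa>0$. By orthogonality it then works for quadrant $3$.

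Put $\mathbf Q^\loc:=\Phi(\zeta)\mathbf G\mathbf Ce^{nh\sigma_3}$, so that $\mathbf Q(\mathbf Q^\loc)^{-1}=\Psi\mathbf G^{-1}\Phi^{-1}$ is analytic in the disk. By \eqref{zeta}, $\mathbf Q^\loc$ extends to the whole $\zeta$-plane cut along the edges and bisectors. Consider a half-sector between an edge and a bisector. By (C2), each column of $\mathbf G\mathbf C$ is a multiple of $\mathbf w_j$ for one of the two sectors meeting at that edge. By (C1), and because $\Xi_j$ for adjacent sectors differ by a sign, the exponential multiplying that column is $e^{\Xi_j}$ times a constant of modulus one. So \eqref{model} gives
\[
\mathbf Q^\loc=\widehat{\mathbf Q}\,\big(\I+\Oh(\zeta^{-\varrho})\big),\qquad\widehat{\mathbf Q}:=\zeta^{-\mu\sigma_3}\mathbf Y,
\]
uniformly in $n$, where $\mathbf Y$ is constant on each half-sector. Moreover $\det\mathbf Y=\det\mathbf Q^\loc\neq0$.

The jump of $\widehat{\mathbf Q}$ across each ray is constant. It therefore equals the limit, as $\zeta\to\infty$, of the jump of $\mathbf Q^\loc$. That limit is \eqref{jumps} on $\Sigma\cup\Gamma$ and is $\I$ on the other rays, which is exactly the jump of $\mathbf P$. Hence
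\begin{equation}\label{H}
\mathbf H:=\mathbf P\widehat{\mathbf Q}^{-1}
\end{equation}
has no jumps. It is $\Oh(|\lambda-\lambda_c|^{-1/2})$, so it is analytic, and its determinant is a nonzero constant.

Set $\mathbf P^\loc:=\mathbf H\mathbf Q^\loc=\mathbf P(\I+\Oh(\zeta^{-\varrho}))$. At a nonreal corner, $\zeta^{-3/2}=\Oh(n^{-1})$ on the boundary of the disk, which gives the first estimate. At a real corner $\widehat{\mathbf Q}^{\pm1}$ is bounded, so $\mathbf H^{\pm1}$ is bounded on the boundary, and hence inside. The refined expansion reads $\mathbf Q^\loc=(\I+\Phi_1\zeta^{-1}+\Oh(\zeta^{-2}))\widehat{\mathbf Q}$, which gives the second estimate.
\end{proof}

\subsubsection*{Error Analysis and Asymptotics}
Let $\mathbf E:=\mathbf Q(\mathbf P^\loc)^{-1}$ in the disks and $\mathbf E:=\mathbf Q\mathbf P^{-1}$ outside them. Then $\mathbf E$ has jumps of only two kinds. On the lens boundaries outside the disks the jump is exponentially close to $\I$. On the disk boundaries, oriented clockwise, it is $\mathbf P^\loc\mathbf P^{-1}$. So \eqref{small} applies with $\epsilon=\Oh(n^{-1/2})$, and the integral in it is evaluated by residues. Since $\mathbf Q=\mathbf E\mathbf P$ near infinity, we obtain the following.

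\begin{proposition}\label{prop-master}
In the algebraic-decay, non-oscillatory, and oscillatory regions,
\[
\psi^{[2n]}(n\chi,n\tau)=2ie^{-2F_0}\lim_{\lambda\to\infty}\lambda e^{-F_1\lambda}[\mathbf T]_{12}+\sum_{\text{\rm real corners }\lambda_c}\frac{2i\,[\mathbf H\Phi_1\mathbf H^{-1}]_{12}(\lambda_c)}{\zeta'(\lambda_c)}+\Oh(n^{-1}).
\]
Each term of the sum is $\Oh(n^{-1/2})$.
\end{proposition}

\section{The algebraic-decay region}\label{sec-A}

Here $\mathbf T=\I$, so only the sum over $\lambda^{(1)}$ and $\lambda^{(2)}$ contributes. The sign pattern of $q$ gives $\theta_1''<0<\theta_2''$. Since $2\pi p=-\log|c_1|^2$, evaluating \eqref{F} on $\R\setminus[\lambda^{(1)},\lambda^{(2)}]$ gives
\[
\mathbf P=\left(\frac{\lambda-\lambda^{(1)}}{\lambda-\lambda^{(2)}}\right)^{ip\sigma_3}.
\]
At each corner we choose $\zeta$ to be positive on this part of $\R$. There $\mathbf C=\I$ and
\[
\widehat{\mathbf Q}=\zeta^{-ip\sigma_3}e^{-i\zeta^2\sigma_3/2}\,\mathbf G\,e^{in\theta\sigma_3},
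\]
so $\mathbf H$ can be computed from \eqref{H}. At both corners $\kappa=|c_2/c_1|$.

At $\lambda^{(2)}$ we have $\zeta^2=2n(\theta-\theta_2)$ and $\zeta'(\lambda^{(2)})=\sqrt{n\theta_2''}$. Quadrants $1$ to $4$ have labels $\mathbf e_2,\mathbf s_1,\mathbf s_2,\mathbf e_1$, so we take $\mathbf G=e^{i\nu\sigma_3/2}$. Then
\[
\mathbf H(\lambda^{(2)})=\delta_2^{\sigma_3},\qquad\delta_2^2=e^{-i\nu-2in\theta_2}\big(n\theta_2''(\lambda^{(2)}-\lambda^{(1)})^2\big)^{ip}.
\]
At $\lambda^{(1)}$ we have $\zeta^2=2n(\theta_1-\theta)$ and $\zeta'(\lambda^{(1)})=-\sqrt{-n\theta_1''}$. The labels are $\mathbf e_1,\mathbf s_2,\mathbf s_1,\mathbf e_2$, so we take $\mathbf G=\sigma_2e^{i\nu\sigma_3/2}$. Then
\[
\mathbf H(\lambda^{(1)})=\delta_1^{\sigma_3}\sigma_2,\qquad\delta_1^2=e^{-i\nu-2in\theta_1}\big(-n\theta_1''(\lambda^{(2)}-\lambda^{(1)})^2\big)^{-ip}.
\]
Since $2i[\Phi_1]_{12}=r$ and $2i[\sigma_2\Phi_1\sigma_2]_{12}=-r^*$, Proposition~\ref{prop-master} becomes
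\[
\psi^{[2n]}(n\chi,n\tau)=\frac{r^*\delta_1^2}{\sqrt{-n\theta_1''}}+\frac{r\,\delta_2^2}{\sqrt{n\theta_2''}}+\Oh(n^{-1}).
\]
Inserting \eqref{r} proves Theorem~\ref{thm-A}.

\section{The non-oscillatory region}\label{sec-N}

Here $F_1=0$ and $\mathbf T=\mathbf T^0$, and $\Sigma_\up$ starts on $\R$. Proposition~\ref{prop-master} and \eqref{T012} give
\[
\psi^{[2n]}(n\chi,n\tau)=-i\,\Im(a)\,e^{-2F_0}+\Oh(n^{-1/2}).
\]
Since $\int_\Sigma ds/R_+=-i\pi$, \eqref{F} gives $F_0=f(\infty)-n\Omega/2$. It remains to find $\Omega$.

Both $h+\Omega/2$ and $R$ change sign across $\Sigma$, so their quotient is analytic off $\Sigma_{\rm c}$. Integrate the quotient around a large circle, and evaluate the integral first by expanding at infinity and then by shrinking the contour onto $\Sigma_{\rm c}$. The result is
\[
i\chi\Re a+i\tau\Big((\Re a)^2-\tfrac12(\Im a)^2\Big)+\frac\Omega2=\int_{\Sigma_{\rm c}}\frac{ds}{R(s)}.
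\]
Thus $\Omega=-2iK$, and Theorem~\ref{thm-N} follows.

\section{The oscillatory region}\label{sec-O}

There are no real corners, so we only have to solve Riemann-Hilbert Problem~\ref{rhp-T}. The point $Q$ is finite because $\Im a\ne\Im b$. For real $\lambda$, \eqref{T0} gives
\[
\log\gamma=\tfrac i2\big(\arg(a-\lambda)-\arg(b-\lambda)\big),
\]
with both arguments in $(0,\pi)$. Hence $\gamma(Q)=1$ and $[\mathbf T^0(Q)]_{12}=0$.

Recall \cite[Chapter 20]{DLMF} that $\Theta$ is even and $2\pi i$-periodic, and that $\Theta(z+B)=e^{-z-B/2}\Theta(z)$. Its zeros are simple and lie at $i\pi+B/2$ modulo $2\pi i$ and $B$. For $P$ on the Riemann surface of $R$, the function
\[
\mathcal E(P):=\frac{\Theta(A(P)+Z-F_1U)}{\Theta(A(P)+Z)}\exp\Big(-F_1\int_{a^*}^P\Delta\Big)
\]
is therefore single-valued. The Abel map is injective modulo periods, so the denominator vanishes only at the point over $Q$ on the second sheet. Let $\mathcal E_1$ and $\mathcal E_2$ be the values of $\mathcal E$ on the two sheets. They are exchanged across $\Sigma$. Changing sheets reverses the signs of $A$ and $\int_{a^*}\Delta$. So, up to $\Oh(\lambda^{-1})$ as $\lambda\to\infty$, the functions $\mathcal E_1e^{F_1\lambda}$ and $\mathcal E_2e^{-F_1\lambda}$ equal
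\[
C_1:=\frac{\Theta(A(\infty)+Z-F_1U)}{\Theta(A(\infty)+Z)}e^{F_1J}\qquad\text{and}\qquad C_2:=\frac{\Theta(A(\infty)-Z+F_1U)}{\Theta(A(\infty)-Z)}e^{-F_1J}.
\]

Put $t_1:=\mathcal E_1[\mathbf T^0]_{11}$ and $t_2:=\mathcal E_2[\mathbf T^0]_{12}$. The possible pole of $\mathcal E_2$ at $Q$ is canceled by the zero of $[\mathbf T^0]_{12}$. Hence
\[
\widetilde{\mathbf T}(\lambda):=\begin{bmatrix}t_1(\lambda)&t_2(\lambda)\\-t_2(\lambda^*)^*&t_1(\lambda^*)^*\end{bmatrix}
\]
has the analyticity and jump required of $\mathbf T$. Because $F_1$ is imaginary, $\widetilde{\mathbf T}e^{F_1\lambda\sigma_3}=\operatorname{diag}(C_1,C_1^*)+\Oh(\lambda^{-1})$. By Liouville's theorem, $\det\widetilde{\mathbf T}\equiv|C_1|^2$. On $\R$ this determinant equals $|t_1|^2+|t_2|^2$, which is not identically zero, so $C_1\ne0$.

Thus $\mathbf T=\operatorname{diag}(C_1,C_1^*)^{-1}\widetilde{\mathbf T}$ solves Riemann-Hilbert Problem~\ref{rhp-T} and depends continuously on $F_1\in i\R$. Proposition~\ref{prop-master} and \eqref{T012} now give
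\[
\psi^{[2n]}(n\chi,n\tau)=i\,\Im(b-a)\,e^{-2F_0}\,\frac{C_2}{C_1}+\Oh(n^{-1}),
\]
which is Theorem~\ref{thm-O}.

\appendix
\section{Comparison with the original definitions}\label{app}

This appendix only matches our notation with that of \cite{BBW}. We take $\xi=i$.

\lead{The $g$-functions.} In \cite{BBW} the function $g$ (called $G$ in the oscillatory region) is specified by the conditions of Proposition~\ref{prop-g}(ii), and $\varphi'-g'$ is $R$ times a rational function. For any such $g$, the function $-(1+\lambda^2)^2(\varphi'-g')^2$ is a polynomial that is nonnegative on $\R$. It agrees with $q^2$ at $\pm i$ and is $q^2+\Oh(\lambda^3)$ at infinity. So it equals $\Pi$ for a line $L\le W$ that touches $W$ at the real zeros of $\varphi'-g'$.

In the non-oscillatory region there are two such zeros, and \S\ref{sec-g} applies to any supporting line that touches twice. In the oscillatory region the condition $\Re\Omega=0$ is $\mathcal I=0$, which has only one solution. So our endpoints, contours, and constants are those of \cite{BBW}. There $Q$ is defined as the root of $\gamma^4=1$, which is the same point. We define $F_1$ and $F_0$ as the coefficients in \eqref{F}; the explicit integrals for them in the arXiv version of \cite{BBW} contain a stray factor $(s-\lambda)^{-1}$ on $\Gamma_\md$.

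\lead{The regions.} The algebraic-decay region is defined in \cite{BBW} by the zeros of $q$, as it is here. Next, $m$ is continuous, and $\partial m/\partial\chi=-\Im\lambda^+<0$ wherever $\lambda^+$ exists. It vanishes on the closure of the algebraic-decay region and on the curve $\mathcal L_{\rm EO}^+$ of \cite{BBW}, which is defined by $\Re\varphi(\lambda^+)=0$. Hence $m<0$ to the right of this set, which is the exponential-decay region, and $m>0$ to its left. So the two inequalities $m(\pm\chi,\tau)>0$ describe the domain between this set and its mirror image.

In \cite{BBW} that domain is divided into the non-oscillatory and oscillatory regions by the curve $\mathcal L_{\rm NO}$, on which the two real zeros of the one-band $\varphi'-g'$ coincide. If $\min_\R W''=0$, then the tangent at a zero of $W''$ supports $W$, and $\Pi$ has a real zero of order at least four. This is the condition defining $\mathcal L_{\rm NO}$. So $\min_\R W''$ has a constant sign on each of the two regions. It is negative next to the algebraic-decay region, because $W\geq0$ has two distinct zeros on the common boundary. It is positive in the other region, because $W''\ge8\tau^2-8$ when $\chi=0$.

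\end{document}
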